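\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathscr A}
\newcommand{\cK}{\mathsf K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fV}{\mathfrak V}
\newcommand{\vir}{\mathrm{vir}}
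\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}

\title{Deformation invariance and virtual classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Usatine attached to each matroid a Chow class on the space of genus $0$ logarithmic stable maps to the permutohedral variety. They showed that it is the pushforward of the virtual class for the wonderful model of any complex realization. We give a short proof of this theorem, for every choice of boundary and contact orders. A single pencil of smooth targets replaces the functoriality theorem of Kim, Kresch, and Pantev, and the equations of the wonderful model are found by row reduction.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Ranganathan and Usatine that expresses the genus $0$ logarithmic virtual class of a wonderful model in terms of its matroid~\cite{RU}. The idea is to apply deformation invariance to the classical family that relates the zero locus of a section to an Euler class.

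\subsection{Rational curves in wonderful models}
Let $M$ be a loop-free matroid of rank $d+1$ on $\{0,\dots,n\}$. A complex hyperplane arrangement $\cA$ realizing $M$ is given by a subspace $L\subset\CC^{n+1}$ of dimension $d+1$, the hyperplanes of $\PP(L)$ being cut out by the coordinates. The permutohedral variety $X(\Delta_n)$ is the iterated blowup of $\PP^n$ along its coordinate strata. Write $T$ for its dense torus. The wonderful model $W_\cA$ for the maximal building set is the strict transform of $\PP(L)$, that is, the closure of $\PP(L)\cap T$ in $X(\Delta_n)$~\cite{dCP}.

The \emph{numerical data} $\Gamma$ consist of a union $D$ of toric divisors, possibly empty, a curve class $\beta$, a number of marked points, and their contact orders with the components of $D$. They determine spaces of genus $0$ logarithmic stable maps to $(X(\Delta_n),D)$ and to $(W_\cA,W_\cA\cap D)$. The inclusion $\iota\colon W_\cA\hookrightarrow X(\Delta_n)$ induces a closed embedding
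\[
\cK_\Gamma(\iota)\colon \cK_\Gamma(W_\cA)\hookrightarrow\cK_\Gamma(X(\Delta_n)).
\]

\subsection{Main results}
Ranganathan and Usatine define a class $[M]^\vir_\Gamma$ on $\cK_\Gamma(X(\Delta_n))$ by a formula involving only $M$ and $\Gamma$. We recall it in Section~\ref{sec: matroid-class}. The following is their main theorem.

\begin{mainthm}[{\cite[Theorem~A]{RU}}]\label{thm: A}
For every complex arrangement $\cA$ realizing $M$ and all numerical data $\Gamma$,
\[
\cK_\Gamma(\iota)_\star[\cK_\Gamma(W_\cA)]^\vir=[M]^\vir_\Gamma
\quad\text{in } A_\star\cK_\Gamma(X(\Delta_n)).
\]
\end{mainthm}

Here is the argument. Row reduction exhibits $W_\cA$ as the zero locus of a section $s$ of a globally generated bundle $\EE$. In the total space of $\EE$, the pencil
\[
a\cdot y=b\cdot s(x),\qquad y\in\EE_x,\quad [a:b]\in\PP^1,
\]
deforms the zero section to $\EE|_{W_\cA}$. Rational curves in $\EE$ form a vector bundle $\FF$ over $\cK_\Gamma(X(\Delta_n))$, and the two ends of the pencil have the same virtual class in the Chow group of $\FF$. Intersecting with the zero section of $\FF$ gives the virtual class for $W_\cA$ at one end and the Euler class of $\FF$ at the other. The definition of $[M]^\vir_\Gamma$ is the Riemann--Roch expression for this Euler class.

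We also include the deduction of the principal application.

\begin{mainthm}[{\cite[Theorem~B]{RU}}]\label{thm: B}
If $\cA_1$ and $\cA_2$ realize the same matroid, then $QH^\star(W_{\cA_1})\cong QH^\star(W_{\cA_2})$, where both varieties are polarized by a fixed ample class on $X(\Delta_n)$.
\end{mainthm}

The tropical application in~\cite[Theorem~C]{RU} is not reproved here. Remark~\ref{rem: modifications} supplies the identity of virtual classes from which it starts.

\subsection{Previous work}
The plan of passing through the Euler class of $\FF$ is due to Ranganathan and Usatine, and theirs is the only earlier proof of Theorem~\ref{thm: A} known to us. It draws on three bodies of work. The bundle and its section are quoted from Berget, Eur, Spink, and Tseng~\cite{BEST}, whose construction is related to Kapranov's~\cite{Kap}. The Euler class formula is obtained by placing the obstruction theories in a compatible triangle and invoking the functoriality theorem of Kim, Kresch, and Pantev~\cite{KKP}. Finally, Riemann--Roch is applied on the moduli stack by embedding it in the space of ordinary stable maps, which calls for a passage from saturated to fine logarithmic structures and a comparison of the two virtual classes.

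The present proof assumes none of these results. The statement needed from~\cite{BEST} is checked in coordinates, where the relevant Jacobian is the identity matrix. The functoriality theorem is proved in~\cite{KKP} by building a vector bundle stack from the compatible triangle and embedding in it a cone that comes from a double deformation space. Here the target is deformed instead, so every space in the proof carries its usual obstruction theory. Riemann--Roch is used only over a smooth projective base, so no embedding or change of logarithmic conventions is required. The remaining inputs are the construction of the virtual class and standard intersection theory.

For empty boundary, the Euler class formula was conjectured, and proved in special cases, by Cox, Katz, and Lee~\cite{CKL}. Besides~\cite{KKP}, there is a proof by Elezi~\cite{Ele} and a derived version by Kern~\cite{Ker}. The pencil is MacPherson's graph construction of the deformation to the normal cone~\cite[Section~5.1]{Ful}, and we claim no novelty for using it in Gromov--Witten theory. Chang and Li deform the target in this way in their theory of maps with fields~\cite{CL}, as do Chen, Janda, and Webb~\cite{CJW} and Picciotto~\cite{Pic}. The closest argument we know is that of~\cite{CJW}, which recovers the Euler class formula from this deformation by adding fields and applying cosection and torus localization. We use that in genus $0$ the whole deformation takes place inside one vector bundle, so that fields and localization can be dropped.

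\section{Virtual classes of wonderful models}

We work over $\CC$, and Chow groups have rational coefficients. A vector bundle and its total space have the same name. On any space of maps, $\pi$ is the projection from the universal curve and $F$ is the universal map. Until Section~\ref{sec: wonderful}, $(X,D)$ is any smooth projective variety with a simple normal crossings divisor, and $\Gamma$ is fixed.

\subsection{Conventions on virtual classes}\label{sec: conventions}
We recall the definition, in the form given in~\cite{AW} and used in~\cite{RU}. Let $\sA$ be the Artin fan of $(X,D)$. The morphism $X\to\sA$ is smooth and strict, and $T_{X/\sA}$ is the logarithmic tangent bundle. Let $\fM$ be the stack of genus $0$ prestable logarithmic maps to $\sA$ with the contact orders of $\Gamma$. It has pure dimension, and its universal curve $\mathscr C$ maps to $\sA$. The proper Deligne--Mumford stack $\cK(X)=\cK_\Gamma(X)$ is open in the stack of lifts of this map to $X$~\cite{AW,GS,Wis}. Nothing else about logarithmic structures will be used, so they may be taken fine, as in~\cite{RU}, or fine and saturated. We replace $\fM$ by an open substack of finite type containing the image of $\cK(X)$.

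Call an affine morphism $Y\to X$ of finite type a \emph{target} if $Y\to\sA$ is smooth. Let $\cK(Y)$ parameterize maps in $\cK(X)$ together with a lift to $Y$. A smooth subvariety $W\subset X$ transverse to the strata of $D$ is a target, and $\cK(W)=\cK_\Gamma(W)$ because the inclusion is strict.

The stack $\cK(Y)$ is open in the stack of sections of the smooth morphism $Y\times_\sA\mathscr C\to\mathscr C$. The differential of the universal section gives a perfect obstruction theory
\[
(R\pi_\star F^\star T_{Y/\sA})^\vee\to L_{\cK(Y)/\fM},
\]
which is natural in $Y$ and compatible with base change; see~\cite[Theorem~1.1.1]{Web} and~\cite[Appendix~A]{CJW}. It embeds the normal cone $\fC_Y$ of $\cK(Y)\to\fM$ as a closed substack of the vector bundle stack
\[
\fV_Y=h^1/h^0(R\pi_\star F^\star T_{Y/\sA}).
\]
By definition, $[\cK(Y)]^\vir$ is the unique class whose flat pullback to $\fV_Y$ is $[\fC_Y]$~\cite{BF,Kre}. This does not require $\cK(Y)$ to be proper.

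Similarly, a \emph{pencil of targets} is an affine morphism $\cY\to X\times\PP^1$ of finite type with $\cY$ smooth over $\sA\times\PP^1$. The stack $\cK(\cY/\PP^1)$ of maps to its fibers has a virtual class, defined in the same way over $\fM\times\PP^1$. Deformation invariance is the following statement.

\begin{lemma}\label{lem: deformation}
For every $t\in\PP^1$, we have $t^![\cK(\cY/\PP^1)]^\vir=[\cK(\cY_t)]^\vir$.
\end{lemma}

\begin{proof}
This is standard, see~\cite[Proposition~7.2]{BF} and~\cite{Man}, and we recall the reason. The vector bundle stack of the pencil restricts to that of the fiber. It therefore suffices to show $t^![\fC]=[\fC']$, where $\fC$ and $\fC'$ are the normal cones of $\cK(\cY/\PP^1)\to\fM\times\PP^1$ and $\cK(\cY_t)\to\fM$. Let $\fD$ and $\fD'$ be the deformations to these cones, with parameter $u$. Then $\fD'$ is closed in the fiber of $\fD$ over $t$, and equals it where $u\neq0$. Hence $t^![\fD]-[\fD']$ is supported on the principal divisor $u=0$, and is killed by the Gysin map $0^!$ of that divisor. Intersections with two Cartier divisors commute, so
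\[
t^![\fC]=t^!0^![\fD]=0^!t^![\fD]=0^![\fD']=[\fC'].\qedhere
\]
\end{proof}

\subsection{Maps to a vector bundle}
The total space of a vector bundle on a target is again a target.

\begin{lemma}\label{lem: bundle}
Let $\EE$ be a globally generated vector bundle on a target $Y$. Then $\FF=\pi_\star F^\star\EE$ is a vector bundle on $\cK(Y)$ whose formation commutes with base change. The projection $p\colon\cK(\EE)\to\cK(Y)$ is its total space, and
\[
[\cK(\EE)]^\vir=p^\star[\cK(Y)]^\vir.
\]
\end{lemma}

\begin{proof}
On a curve of arithmetic genus $0$, a quotient of a trivial bundle has no $H^1$. The first claim follows by cohomology and base change. A lift of $f\colon C\to Y$ to $\EE$ is a section of $f^\star\EE$, which gives the second.

For the third, naturality for $\EE\to Y$ gives a commutative square over $\cK(\EE)$:
\[
\begin{tikzcd}
\fC_\EE\arrow[hookrightarrow]{r}\arrow{d}&\fV_\EE\arrow{d}\\
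p^\star\fC_Y\arrow[hookrightarrow]{r}&p^\star\fV_Y.
\end{tikzcd}
\]
Let $N=\rk\FF$. Locally on $\cK(Y)$, each vertical arrow is the projection from a product with $B\mathbb G_a^N$. On the right, this is because the tangent sequence of $\EE\to Y$ gives an exact triangle
\[
p^\star\FF\to R\pi_\star F^\star T_{\EE/\sA}\to p^\star R\pi_\star F^\star T_{Y/\sA},
\]
which splits on affine charts since its last term is perfect in degrees $[0,1]$. On the left, take an \'etale chart $U$ of $\cK(Y)$ trivializing $\FF$ and a closed embedding $U\subset P$ with $P$ smooth over $\fM$. Then $\fC_Y|_U=[C_{U/P}/T_{P/\fM}]$. The cone $\fC_\EE$ is computed in the same way from $U\times\mathbb A^N\subset P\times\mathbb A^N$. This embedding has normal cone $C_{U/P}\times\mathbb A^N$, on which the $N$ new tangent directions act trivially.

A closed substack of a product with $B\mathbb G_a^N$ is the preimage of its scheme-theoretic image in the other factor. The image of $\fC_\EE$ is $p^\star\fC_Y$, because the left arrow is faithfully flat. Thus the square is Cartesian, and $[\fC_\EE]$ is the flat pullback of $[\fC_Y]$ along $\fV_\EE\to\fV_Y$. It is therefore the flat pullback of $[\cK(Y)]^\vir$ along $\fV_\EE\to\cK(\EE)\to\cK(Y)$, which is the assertion.
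\end{proof}

\subsection{Quantum Lefschetz from a pencil}
Let $\EE$ be a globally generated vector bundle on $X$, and put $\FF=\pi_\star F^\star\EE$. Call a section $s$ of $\EE$ \emph{transverse} if its restriction to each stratum of $(X,D)$, including the open one, is transverse to the zero section. Its zero scheme $W$ is then a target of codimension $\rk\EE$ in $X$.

\begin{theorem}\label{thm: lefschetz}
Let $W$ be the zero scheme of a transverse section $s$, and let $i\colon\cK(W)\hookrightarrow\cK(X)$ be the inclusion. Then
\[
i_\star[\cK(W)]^\vir=c_{\mathrm{top}}(\FF)\cap[\cK(X)]^\vir.
\]
\end{theorem}

\begin{proof}
Consider the closed subscheme
\[
\cY=\{(x,y,[a:b]) : y\in\EE_x,\ a\cdot y=b\cdot s(x)\}\subset\EE\times\PP^1.
\]
For $a\neq0$, its fiber is the graph of $(b/a)s$, a copy of $X$. For $a=0$, its fiber is $\EE|_W$. So each fiber is smooth over $\sA$, and its codimension in $\EE$ is $\rk\EE$, the number of local equations. By the Jacobian criterion, $\cY$ is smooth over $\sA\times\PP^1$, and hence is a pencil of targets.

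The stack $\cK(\cY/\PP^1)$ is closed in $\cK(\EE)\times\PP^1=\FF\times\PP^1$, where it is cut out by $a\cdot y=b\cdot F^\star s$. Let $\xi\in A_\star(\FF\times\PP^1)$ be the pushforward of its virtual class. The restriction $t^!\xi\in A_\star(\FF)$ is independent of $t$, since it is the pushforward of $c_1(\mathcal O_{\PP^1}(1))\cap\xi$. Apply Lemma~\ref{lem: deformation} at $[1:0]$ and at $[0:1]$ to obtain
\begin{equation}\label{eq: ends}
z_\star[\cK(X)]^\vir=j_\star[\cK(\EE|_W)]^\vir\quad\text{in }A_\star(\FF).
\end{equation}
Here $z$ is the zero section of $p\colon\FF\to\cK(X)$, and $j$ is the inclusion of $\cK(\EE|_W)=\FF|_{\cK(W)}$. By Lemma~\ref{lem: bundle} for the target $W$, the right side is $p^\star i_\star[\cK(W)]^\vir$. Now apply the Gysin map $z^!$, and use $z^!z_\star\alpha=c_{\mathrm{top}}(\FF)\cap\alpha$ and $z^!p^\star\alpha=\alpha$.
\end{proof}

\begin{remark}\label{rem: modifications}
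The proof is unchanged if $\fM$ is replaced by a logarithmic modification and all spaces are pulled back to it. This gives the form of the identity used in~\cite[Section~4]{RU}.
\end{remark}

\subsection{Equations for the wonderful model}\label{sec: wonderful}
From now on, $X=X(\Delta_n)$ and $D$ is a union of toric divisors. Let $t_0,\dots,t_n$ be the coordinates on $\widetilde T=(\CC^\times)^{n+1}$, so that $T=\widetilde T/\CC^\times$. The variety $X$ has a chart $U_\prec\cong\mathbb A^n$ for each total order $\prec$ on $\{0,\dots,n\}$, with coordinates $t_i/t_j$ for consecutive elements $i\prec j$. In particular, whenever $i\prec j$, the function $t_i/t_j$ is regular on $U_\prec$ and vanishes at its origin.

Let $B_\prec$ be the greedy basis of $M$, consisting of the elements that are not in the span of their predecessors. An equivariant $K$-class on a smooth projective toric variety is determined by its restrictions to the fixed points. The \emph{tautological quotient class} of $M$ is by definition the $\widetilde T$-equivariant class whose restriction to the origin of each $U_\prec$ is $\sum_{j\notin B_\prec}t_j^{-1}$~\cite[Definition~3.9]{BEST}. Write $c(M)$ and $\ch(M)$ for its ordinary total Chern class and Chern character.

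The next statement is due to Berget, Eur, Spink, and Tseng~\cite[Proposition~3.7 and Theorem~7.10]{BEST}. We prove it directly.

\begin{proposition}\label{prop: equations}
If $\cA$ realizes $M$, then $W_\cA$ is the zero scheme of a transverse section of a globally generated bundle $\EE$ on $X$ whose class is the tautological quotient class of $M$.
\end{proposition}

\begin{proof}
Fix an order and put $B=B_\prec$. Row reduction presents $L$ by $n-d$ equations
\[
v_j=\sum_{i\in B,\ i\prec j}a_{ji}v_i,\qquad j\notin B.
\]
For $t\in T$, the subspace $t^{-1}L$ is therefore the common kernel of the linear forms
\[
\ell_j(v)=v_j-\sum_{i\in B,\ i\prec j}a_{ji}\frac{t_i}{t_j}v_i,\qquad j\notin B.
\]
These forms are regular and linearly independent at every point of $U_\prec$, so they define a subbundle of $U_\prec\times\CC^{n+1}$. The subbundles for different orders agree over the dense open set $T$, and hence glue. Let $\EE$ be the quotient of $X\times\CC^{n+1}$ by the resulting subbundle. It is globally generated, and it is equivariant for the action $t\cdot(x,v)=(tx,t^{-1}v)$. At the origin of $U_\prec$ we have $\ell_j(v)=v_j$, so the characters of the fiber are $t_j^{-1}$ for $j\notin B$. Thus $\EE$ has the required class.

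Let $s$ be the image in $\EE$ of the constant section $\mathbf 1=(1,\dots,1)$. Its components on $U_\prec$ are $s_j=\ell_j(\mathbf 1)$. Among the variables $t_k$ with $k\notin B$, only $t_j$ occurs in $s_j$, and so
\[
t_k\frac{\partial s_j}{\partial t_k}=\delta_{jk}(1-s_j),\qquad j,k\notin B.
\]
Along the zero scheme $Z$ of $s$, this is the identity matrix. The vector fields $t_k\,\partial/\partial t_k$ come from the torus action, so they are regular on $X$ and tangent to every orbit. Hence $s$ is transverse to zero on every orbit, and therefore on every stratum of $(X,D)$.

It follows that $Z$ is smooth of pure dimension $d$ and meets the toric boundary in smaller dimension. So $Z$ is the closure of
\[
Z\cap T=\{t:\mathbf 1\in t^{-1}L\}=\PP(L)\cap T,
\]
which is $W_\cA$.
\end{proof}

\subsection{The virtual class of a matroid}\label{sec: matroid-class}
Let $\Td(\pi)$ be the Todd class of the virtual relative tangent bundle of the universal curve over $\cK(X)$. Consider the operational class
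\[
\kappa=\pi_\star\bigl(\Td(\pi)\cdot F^\star\ch(M)\bigr),
\]
and let $\kappa_j$ be its part of degree $j$.\footnote{In~\cite[Section~2.6]{RU}, $\ch(M)$ is written out using the Newton polynomials $p_i$ in the Chern classes. The factors $1/i!$ are not displayed there. We read the expression as the Chern character, as the proof given there does.} Put $N=n-d+\int_\beta c_1(M)$. Let $q_N$ be the polynomial that expresses the $N$th elementary symmetric function in terms of power sums.

\begin{definition}[\cite{RU}]
The virtual class of $M$ with numerical data $\Gamma$ is
\[
[M]^\vir_\Gamma=q_N(1!\,\kappa_1,\,2!\,\kappa_2,\,\dots)\cap[\cK(X)]^\vir.
\]
\end{definition}

We need the Grothendieck--Riemann--Roch theorem in the following form~\cite[Corollary~18.3.1]{Ful}. If $\pi\colon C\to S$ is a projective family of nodal curves over a smooth projective variety and $V$ is a vector bundle on $C$, then
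\begin{equation}\label{eq: grr}
\ch(R\pi_\star V)\cap[S]=\pi_\star\bigl(\Td(\pi)\ch(V)\cap[C]\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Take $\EE$ as in Proposition~\ref{prop: equations}. Riemann--Roch on a curve of genus $0$ shows that $\FF$ has rank $N$, so Theorem~\ref{thm: lefschetz} gives
\[
\cK_\Gamma(\iota)_\star[\cK_\Gamma(W_\cA)]^\vir=c_N(\FF)\cap[\cK(X)]^\vir.
\]
The power sums of the Chern roots of $\FF$ are $j!\ch_j(\FF)$. It therefore remains to show that $\ch(\FF)$ and $\kappa$ act in the same way on $A_\star\cK(X)$.

An integral closed substack of $\cK(X)$ has a finite cover by a scheme~\cite[Th\'eor\`eme~16.6]{LMB}. By Chow's lemma and resolution of singularities, it then has a generically finite cover by a smooth projective variety $S$. The pushforwards of such classes $[S]$ span $A_\star\cK(X)$, and both operators commute with proper pushforward. So it is enough to compare them on $[S]$. The family of curves over $S$ is projective because its map to $X$ is stable. Since $R\pi_\star F^\star\EE=\FF$ and $\ch(\EE)=\ch(M)$, the required equality is~\eqref{eq: grr} for $V=F^\star\EE$.
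\end{proof}

\section{Quantum cohomology}

We use one consequence of the description of the cohomology of a wonderful model by de Concini--Procesi and Feichtner--Yuzvinsky~\cite{dCP,FY}: the integral cohomology of $W_\cA$ is torsion-free, and the restriction $\iota^\star\colon H^\star(X)\to H^\star(W_\cA)$ is surjective with kernel depending only on $M$. The deduction below follows~\cite[Section~3]{RU}.

\begin{proof}[Proof of Theorem~\ref{thm: B}]
The rings $H^\star(W_{\cA_1})$ and $H^\star(W_{\cA_2})$ are the same quotient of $H^\star(X)$. Dually, the groups $H_2(W_{\cA_1})$ and $H_2(W_{\cA_2})$ embed as the same subgroup of $H_2(X)$, which matches their curve classes and degrees. Let $W$ be either model. Proposition~\ref{prop: equations} gives $\iota_\star[W]=c_{n-d}(M)\cap[X]$, so the Poincar\'e pairings also match.

Let $\Gamma$ have empty boundary, three markings, and class $\beta$. For $\gamma_1,\gamma_2,\gamma_3\in H^\star(X)$, Theorem~\ref{thm: A} and the projection formula give
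\[
\langle\iota^\star\gamma_1,\iota^\star\gamma_2,\iota^\star\gamma_3\rangle^W_\beta
=\int_{[M]^\vir_\Gamma}\ev_1^\star\gamma_1\cdot\ev_2^\star\gamma_2\cdot\ev_3^\star\gamma_3.
\]
The right side does not involve the realization. These numbers and the pairing determine the quantum product.
\end{proof}

\section{A question}

Ranganathan and Usatine ask whether the higher genus theory of a wonderful model also depends only on the matroid~\cite[Question~4]{RU}. The pencil is available in every genus, and~\eqref{eq: ends} continues to hold in the Chow group of $\cK(\EE)$. What fails is Lemma~\ref{lem: bundle}: in positive genus $\cK(\EE)$ is a cone over $\cK(X)$, but need not be a vector bundle.

\begin{question}
In positive genus, which Gromov--Witten invariants of $W$ can be recovered from the pushforward of $[\cK(\EE|_W)]^\vir$ to $\cK(\EE)$?
\end{question}

\end{document}
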